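\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title[The Penrose inequality near Schwarzschild anti-de Sitter]{A short proof of the Penrose inequality for perturbations of the Schwarzschild anti-de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. Ambrozio showed that small perturbations of a Schwarzschild anti-de Sitter metric of positive mass are foliated by weakly stable constant mean curvature spheres, and that they satisfy the Penrose inequality if $R\geq -6$. We give a short self-contained proof. A single contraction argument in the conformal compactification produces all the leaves, from the boundary to infinity.
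\end{abstract}

\maketitle

\section{Introduction}

An asymptotically hyperbolic three-manifold $(M,g)$ has a total mass $m$, defined by X. Wang \cite{W} and by P. Chru\'sciel and M. Herzlich \cite{CH}. Suppose that its scalar curvature satisfies $R\geq -6$ and that $\partial M$ is a connected minimal surface which is \textit{outermost}, in the sense that $M$ contains no other closed minimal surface. The Penrose conjecture for such manifolds is the inequality
\begin{equation}\label{penroseineq}
 \left(\frac{|\partial M|}{16\pi}\right)^{\frac12}+4\left(\frac{|\partial M|}{16\pi}\right)^{\frac32}\leq m,
\end{equation}
with equality only for the \textit{Schwarzschild anti-de Sitter space} of mass $m>0$. This is the manifold $M=[0,+\infty)\times S^2$ with the metric
\begin{equation}\label{model}
 g_m=ds^2+r(s)^2g_0,\qquad \frac{dr}{ds}=\sqrt{1+r^2-\frac{2m}{r}},
\end{equation}
where $g_0$ is the unit round metric and $r$ increases strictly from the positive root $r_0$ of $r_0+r_0^3=2m$.

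The left-hand side of \eqref{penroseineq} is the value at $\partial M$ of the \textit{Hawking mass}
\[
 m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac{1}{16\pi}\int_\Sigma (H^2-4)\,d\Sigma\right).
\]
By an observation of H. Bray \cite{B}, when $R\geq-6$ this quantity does not decrease along a foliation by weakly stable spheres of positive constant mean curvature (CMC). L. Ambrozio \cite{A} constructed such a foliation for the metrics near $g_m$. To state his result, let $\nabla^m$ be the Levi-Civita connection of $g_m$, and let $\cM(M,m)$ be the set of $C^3$ metrics $g$ on $M$ for which $\partial M$ is minimal and
\[
 d(g,g_m):=\sup_{M}\ \sum_{j=0}^{3}e^{4s}\,\big|(\nabla^m)^j(g-g_m)\big|_{g_m}<+\infty .
\]
These metrics all have total mass $m$.

\begin{theorem*}[Ambrozio \cite{A}]
For each $m>0$ there is $\epsilon>0$ such that every $g\in\cM(M,m)$ with $d(g,g_m)<\epsilon$ has the following properties.
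\begin{itemize}
\item[$i)$] $(M,g)$ has a foliation $\{\Sigma_t\}_{t\in[0,+\infty)}$ by weakly stable CMC spheres, and $\Sigma_0=\partial M$ is an outermost minimal surface.
\item[$ii)$] If $R\geq-6$, then
\[
 \left(\frac{|\partial M|}{16\pi}\right)^{\frac12}+4\left(\frac{|\partial M|}{16\pi}\right)^{\frac32}\leq\lim_{t\to+\infty}m_H(\Sigma_t)=m,
\]
and equality holds if and only if $(M,g)$ is isometric to $(M,g_m)$.
\end{itemize}
\end{theorem*}

The difficulty is that the Jacobi operator of the coordinate spheres degenerates at infinity. For this reason, \cite{A} uses the implicit function theorem only on compact regions. Near infinity it relies on a uniform version of a theorem of A. Neves and G. Tian \cite{NT2}, whose proof combines a priori estimates for large stable CMC spheres with the continuity method. A further argument shows that the two foliations match.

We show that one elementary construction covers all of $M$. Put $\omega=1/r$. Then $\omega^2g_m$ is the product metric of a \textit{finite} cylinder, and the mean curvature operator of $g_m$ on graphs is smooth up to the end of the cylinder. On functions of mean zero, its linearization at a slice has smallest eigenvalue $6m\omega^2$. The perturbation changes the mean curvature by $O(\epsilon\omega^4)$, which is $\epsilon$ times the square of this eigenvalue. This is just what a contraction argument needs, with the same $\epsilon$ for every slice. The limit of the Hawking mass then follows from Taylor's formula. Stability follows by continuity from the boundary, because the lapse function is positive. Beyond the classical formulas of surface theory, we use only Schauder theory \cite{GT}, the contraction principle and the implicit function theorem.

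The paper is organized as follows. Section \ref{S2} describes the compactification and the mean curvature of graphs. Section \ref{S3} constructs the foliation and proves its stability. Section \ref{S4} computes the limit of the Hawking mass. Section \ref{S5} proves the inequality and the rigidity statement, and ends with the variant in which the boundary has $H=2$. Our leaves are indexed by a finite interval $[0,T)$, and a reparametrization gives the statement above.

Several ingredients come from earlier work. The overall strategy, and the use of graphs of mean zero with unprescribed mean curvature, are those of \cite{A}. Section \ref{S5} is a rearrangement of the monotonicity argument of \cite{B} and \cite{A}; see also D. M\'aximo and I. Nunes \cite{MN}. The construction of large CMC spheres by perturbing coordinate spheres is due to R. Ye \cite{Y} in the asymptotically flat case. Neves and Tian \cite[Section 8]{NT1} adapted it, as a fixed point argument outside a compact set, to perturbations of $g_m$ of order $e^{-5s}$. That argument is the closest precedent of ours. R. Mazzeo and F. Pacard \cite{MP} used the conformal compactification to construct CMC foliations near infinity. Other constructions near infinity are due to G. Huisken and S.-T. Yau \cite{HY}, R. Rigger \cite{R} and C. Nerz \cite{N}. What we add is the uniform argument on the whole manifold at the decay rate $e^{-4s}$, and the resulting short treatment of stability and of the limit. We do not recover the uniqueness results of \cite{NT1,NT2}, which the theorem does not need.

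Perturbative Penrose inequalities for data that are not time-symmetric appear in \cite{KK} and \cite{O2}. The recent preprint \cite{O1} announces a non-perturbative inequality for smooth data, in terms of the least enclosing area. Its methods are different and much more involved, and it does not address the foliation. None of these results is used here.

\section{The Schwarzschild anti-de Sitter spaces and their compactification}\label{S2}

Fix $m>0$, $\alpha=1/2$ and a metric $g\in\cM(M,m)$ with $d(g,g_m)<\epsilon$. The letters $C$ and $c$, and the constants implied in $O(\cdot)$, are positive and depend only on $m$. We decrease $\epsilon\in(0,1)$ finitely many times, in a way that depends only on $m$. We write $\|\cdot\|_0$ and $\|\cdot\|_{j,\alpha}$ for the supremum and H\"older norms on $(S^2,g_0)$.

Unit normals $N$ point toward infinity, $A(X,Y)=g(\nabla_XN,Y)$ and $H=\operatorname{tr}A$. The Jacobi operator of a closed surface $\Sigma$ and its bilinear form are
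\[
 L=\Delta_\Sigma+q,\qquad q=Ric(N,N)+|A|^2,\qquad Q(\phi,\psi)=-\int_\Sigma\psi L\phi\,d\Sigma .
\]
A CMC surface is \textit{weakly stable} if $Q(\phi,\phi)\geq0$ whenever $\int_\Sigma\phi\,d\Sigma=0$.

From \eqref{model} we get $r_{ss}=r+m/r^2$, so $r\geq r_0\cosh s$. Since $(\log r)_s=1+O(r^{-2})$, it follows that $r$ is comparable to $e^s$. Hence the coordinate $\tau=\int_0^s ds/r$ ranges over a finite interval $[0,T)$. We identify $M$ with $[0,T)\times S^2$ and regard $\omega=1/r$ as a function of $\tau$. Then
\[
 g_m=\omega^{-2}\bar g_m,\qquad \bar g_m=d\tau^2+g_0 .
\]
We have $\omega'=-r_s/r$, and therefore
\begin{equation}\label{ode}
 (\omega')^2=1+\omega^2-2m\omega^3,\qquad \omega''=\omega-3m\omega^2 .
\end{equation}
As $\tau\to T$, $(\omega,\omega')\to(0,-1)$. By the second equation, $\omega$ extends smoothly to a neighborhood of $[0,T]$.

\begin{lemma}\label{decay}
The tensor $k=\omega^2g-\bar g_m$ satisfies
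\begin{equation}\label{kbound}
 |\bar\nabla^jk|_{\bar g_m}\leq C\epsilon\,\omega^{4-j},\qquad j=0,1,2,3,
\end{equation}
where $\bar\nabla$ is the Levi-Civita connection of $\bar g_m$.
\end{lemma}

\begin{proof}
Let $h=g-g_m$. On covariant tensors of rank $l$ we have $|\cdot|_{\bar g_m}=\omega^{-l}|\cdot|_{g_m}$. So the hypothesis gives $|(\nabla^m)^jh|_{\bar g_m}\leq C\epsilon\omega^{2-j}$. The difference $\nabla^m-\bar\nabla$ is $\omega^{-1}$ times a tensor that is smooth on $[0,T]\times S^2$. By induction on $j$, the same bound holds for $\bar\nabla^jh$. Finally, $k=\omega^2h$.
\end{proof}

Using a higher order reflection across $\tau=0$, we extend $k$, and with it $g$, to $(-\theta,T)\times S^2$ so that \eqref{kbound} still holds. Here $\theta>0$ depends only on $m$. The extension only allows us to consider graphs near $\partial M$. The leaves will all lie in $M$.

For $f\in C^{2,\alpha}(S^2)$ with values in $(-\theta,T)$, let $\cH(f)$ and $\cH_m(f)$ be the mean curvatures of the graph $\{\tau=f(x)\}$ with respect to $g$ and $g_m$. We view them as elements of $C^{0,\alpha}(S^2)$. If $\bar H$ and $\bar N$ are the mean curvature and the unit normal of the graph with respect to $\bar g=\bar g_m+k$, the conformal change formula reads
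\begin{equation}\label{conformal}
 \cH(f)=\omega(f)\,\bar H-2\omega'(f)\,d\tau(\bar N).
\end{equation}
For $k=0$ this becomes
\begin{equation}\label{Hm}
 \cH_m(f)=-\omega(f)\operatorname{div}_0\left(\frac{\nabla_0f}{\sqrt{1+|\nabla_0f|^2}}\right)-\frac{2\omega'(f)}{\sqrt{1+|\nabla_0f|^2}} .
\end{equation}
The right-hand side is a smooth map $C^{2,\alpha}\to C^{0,\alpha}$. Its second derivative is bounded on a fixed neighborhood of the \textit{compact} set of constants $t\in[0,T]$.

From now on, in formulas involving a parameter $t\in[0,T)$, the symbol $\omega$ without argument means $\omega(t)$. By \eqref{ode} and \eqref{Hm}, the slice $\{\tau=t\}$ has $g_m$-mean curvature $H_m(t)=-2\omega'(t)$, and the linearization of $\cH_m$ there is
\[
 J_t:=D\cH_m(t)=-\omega\,(\Delta_0+2-6m\omega).
\]
In particular $J_t1=H_m'(t)$. The function $H_m$ is positive on $(0,T]$, with $H_m(0)=0$ and $H_m'(0)=(1+3r_0^2)/r_0>0$. Hence
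\begin{equation}\label{Hmlower}
 H_m(t)\geq ct\quad\text{on }[0,T].
\end{equation}

Let $E\subset C^{2,\alpha}(S^2)$ and $F\subset C^{0,\alpha}(S^2)$ be the subspaces of functions of mean zero with respect to $g_0$. Let $P$ be the operator that subtracts from a function its mean.

\begin{lemma}\label{linear}
For every $t\in[0,T)$, the map $J_t:E\to F$ is an isomorphism, and
\[
 \|J_t^{-1}w\|_{2,\alpha}\leq C\big(\omega^{-1}\|w\|_{0,\alpha}+\omega^{-2}\|w\|_0\big)\leq C\omega^{-2}\|w\|_{0,\alpha}.
\]
\end{lemma}

\begin{proof}
The first nonzero eigenvalue of $-\Delta_0$ is $2$, so $\int vJ_tv\geq6m\omega^2\int v^2$ for $v\in E$. Thus $J_t:E\to F$ is invertible by the Fredholm alternative, and $\|v\|_{L^2}\leq C\omega^{-2}\|J_tv\|_0$. Now insert this in the Schauder estimate
\[
 \|v\|_{2,\alpha}\leq C\big(\|(\Delta_0+2-6m\omega)v\|_{0,\alpha}+\|v\|_{L^2}\big),
\]
which is uniform in $t$ because $\omega$ is bounded.
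\end{proof}

\begin{lemma}\label{error}
The map $\cH$ is of class $C^1$. If $t\in[0,T)$ and $\|u\|_{2,\alpha}\leq\sqrt\epsilon\,\omega^2$, then $t+u$ is in its domain, and
\begin{align}
 \|(\cH-\cH_m)(t+u)\|_0+\omega\,\|(\cH-\cH_m)(t+u)\|_{0,\alpha}&\leq C\epsilon\omega^4,\label{err0}\\
 \|D\cH(t+u)-J_t\|_{C^{2,\alpha}\to C^{0,\alpha}}&\leq C\big(\|u\|_{2,\alpha}+\epsilon\omega^2\big).\label{err1}
\end{align}
\end{lemma}

\begin{proof}
Let $f=t+u$. Since $\omega'$ is bounded and $\omega(T)=0$, for small $\epsilon$ we have $-\theta<f<T$ and $\omega(f)\leq2\omega(t)$.

Work in a fixed finite atlas of $S^2$. With $G=\tau-f(x)$,
\[
 \bar N^a=\frac{\bar g^{ab}\partial_bG}{|dG|_{\bar g}},\qquad
 \bar H=\frac{\bar g^{ab}-\bar N^a\bar N^b}{|dG|_{\bar g}}\big(\partial_{a}\partial_bG-\bar\Gamma^e_{ab}\,\partial_eG\big).
\]
Derivatives of $k$ occur only in the Christoffel symbols, and in \eqref{conformal} these are multiplied by $\omega$. So $\cH(f)$ is affine in $\partial^2f$, and its coefficients are smooth functions, up to $\tau=T$, of $(\tau,x,\partial f,k,\omega\,\partial k)$. Subtracting their values at $k=0$, we obtain
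\[
 (\cH-\cH_m)(f)=a^{ij}(f,x,\partial f)\,\partial_i\partial_jf+b(f,x,\partial f),
\]
where $a^{ij}(\tau,x,p)$ and $b(\tau,x,p)$ are $C^2$ functions. By \eqref{kbound}, for $|p|\leq1$ their partial derivatives of order $l=0,1,2$ are bounded by $C\epsilon\,\omega(\tau)^{4-l}$.

Composition with a $C^2$ function is a $C^1$ operation on $C^1$ functions, so $\cH$ is of class $C^1$. Along the graph of $f$, as functions of $x$, the coefficients $a^{ij}$ and $b$ are $O(\epsilon\omega^4)$ in $C^0$ and $O(\epsilon\omega^3)$ in $C^1$. This gives \eqref{err0}. Their first partial derivatives along the graph are $O(\epsilon\omega^2)$ in $C^1$, so $\|D(\cH-\cH_m)(f)\|\leq C\epsilon\omega^2$. Finally, the bound on the second derivative of $\cH_m$ gives $\|D\cH_m(f)-J_t\|\leq C\|u\|_{2,\alpha}$, and \eqref{err1} follows.
\end{proof}

\section{The global foliation}\label{S3}

\begin{theorem}\label{foliation}
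If $\epsilon$ is small enough, there is a $C^1$ curve $t\in[0,T)\mapsto u_t\in E$ with
\begin{equation}\label{ubound}
 u_0=0,\qquad \|u_t\|_{2,\alpha}\leq C\epsilon\omega^2,\qquad \|\dot u_t\|_{2,\alpha}\leq C\epsilon,
\end{equation}
such that each graph $\Sigma_t=\{\tau=t+u_t(x)\}$ has constant mean curvature $H_t$ with respect to $g$. These spheres foliate $M$, $H_t>0$ for $t>0$, and $\Sigma_0=\partial M$ is an outermost minimal surface.
\end{theorem}

\begin{proof}
The graph of $t+u$ is CMC exactly when $P\cH(t+u)=0$. So we look for a fixed point of
\[
 \cT_t(u)=u-J_t^{-1}P\cH(t+u)\quad\text{in}\quad B_t=\{u\in E:\ \|u\|_{2,\alpha}\leq\sqrt\epsilon\,\omega^2\}.
\]
On $E$ we have $D\cT_t(u)=J_t^{-1}P\big(J_t-D\cH(t+u)\big)$. Also $\cT_t(0)=-J_t^{-1}P(\cH-\cH_m)(t)$, since $\cH_m(t)$ is constant. Lemmas \ref{linear} and \ref{error} give
\[
 \|D\cT_t(u)\|\leq C\sqrt\epsilon\quad\text{on }B_t,\qquad \|\cT_t(0)\|_{2,\alpha}\leq C\epsilon\omega^2 .
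\]
Choose $\epsilon$ so that $C\sqrt\epsilon\leq1/4$. Then, \textit{for every} $t\in[0,T)$, the map $\cT_t$ is a contraction of $B_t$ into itself. Its unique fixed point $u_t$ lies in the interior of $B_t$, and $\|u_t\|_{2,\alpha}\leq2\|\cT_t(0)\|_{2,\alpha}\leq C\epsilon\omega^2$. Since $\partial M$ is minimal, $u_0=0$.

Write $D_t=D\cH(t+u_t)$. By \eqref{err1},
\begin{equation}\label{Dt}
 \|D_t-J_t\|\leq C\epsilon\omega^2 .
\end{equation}
The restriction $PD_t|_E=J_t(I-D\cT_t(u_t))$ is an isomorphism onto $F$, and its inverse has norm at most $C\omega^{-2}$. By the implicit function theorem and the uniqueness of the fixed point, $t\mapsto u_t$ is of class $C^1$. Differentiating $\cH(t+u_t)=H_t$, we get
\begin{equation}\label{diff}
 D_t(1+\dot u_t)=H_t' .
\end{equation}
As $J_t1$ is constant, this implies $PD_t\dot u_t=-P(D_t-J_t)1$. Hence $\|\dot u_t\|_{2,\alpha}\leq C\epsilon$ by \eqref{Dt}.

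For each $x$, the function $t\mapsto t+u_t(x)$ therefore has derivative at least $1/2$. It vanishes at $t=0$ and tends to $T$ as $t\to T$. Thus $(t,x)\mapsto(t+u_t(x),x)$ is a $C^1$ diffeomorphism onto $M$, and the $\Sigma_t$ foliate $M$.

Now take the mean of \eqref{diff} over $S^2$. Since $J_t1=H_m'(t)$ and $J_t\dot u_t$ has mean zero, \eqref{Dt} gives $|H_t'-H_m'(t)|\leq C\epsilon$. As $H_0=H_m(0)=0$, we deduce from \eqref{Hmlower} that $H_t\geq(c-C\epsilon)t>0$ for $t>0$.

Finally, suppose that a closed minimal surface in $M$ is not contained in $\partial M$. Then the last leaf $\Sigma_t$ that it meets has $t>0$, and the surface touches $\Sigma_t$ from the inside. At a contact point its mean curvature is at least $H_t>0$, a contradiction.
\end{proof}

The equation $\cH(t+u_t)=H_t$ is elliptic, with $C^{1,\alpha}$ coefficients along the graph. So $u_t\in C^{3,\alpha}$, and the positive function $\nu_t=g(\partial_\tau,N)$ on $\Sigma_t\cong S^2$ is of class $C^{2,\alpha}$. Let $L_t$ and $Q_t$ be the Jacobi operator of $\Sigma_t$ and its bilinear form. Because $H_t$ is constant, the first variation formula for the mean curvature reads
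\begin{equation}\label{jacobi}
 D_tv=-L_t(\nu_tv),\qquad v\in C^{2,\alpha}(S^2).
\end{equation}
The \textit{lapse function} of the foliation is $\rho_t=\nu_t(1+\dot u_t)>0$. By \eqref{diff},
\begin{equation}\label{lapse}
 L_t\rho_t=-H_t' .
\end{equation}

\begin{proposition}\label{stable}
For every $t\in[0,T)$,
\[
 \mu(t):=\inf\left\{Q_t(\phi,\phi):\ \int_{\Sigma_t}\phi\,d\Sigma_t=0,\ \int_{\Sigma_t}\phi^2\,d\Sigma_t=1\right\}>0 .
\]
In particular, all the leaves are weakly stable.
\end{proposition}

\begin{proof}
The induced metric and the potential $q$ of $\Sigma_t$ vary continuously with $t$ in the $C^0$ norm, so $\mu$ is continuous. On $\Sigma_0=\partial M$, the potential differs by $O(\epsilon)$ from its value for $g_m$, which is $-3-r_0^{-2}$. It is therefore negative, and $\mu(0)>0$. It remains to show that $\mu$ never vanishes.

The kernel of $PD_t$ in $C^{2,\alpha}(S^2)$ contains $1+\dot u_t$, and it meets the hyperplane $E$ only at $0$. So it is spanned by $1+\dot u_t$. By \eqref{jacobi}, every $\phi\in C^{2,\alpha}$ for which $L_t\phi$ is constant is then a multiple of $\rho_t$. If $\mu(t)=0$, a minimizer $\phi$ is such a function, by its Euler--Lagrange equation and elliptic regularity. But $\phi$ is nonzero and has integral zero, while $\rho_t>0$. This is a contradiction.
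\end{proof}

This proves part $i)$ of the main theorem.

\section{Limit of the Hawking mass}\label{S4}

\begin{proposition}\label{limit}
We have $m_H(\Sigma_t)=m+O(\omega)$. In particular, $m_H(\Sigma_t)\to m$ as $t\to T$.
\end{proposition}

\begin{proof}
Taylor's formula for $\cH_m$, together with \eqref{err0} and \eqref{ubound}, gives $H_t=H_m(t)+J_tu_t+O(\epsilon\omega^4)$. Since $J_tu_t$ has mean zero, averaging yields
\begin{equation}\label{Hclose}
 H_t=H_m(t)+O(\epsilon\omega^4).
\end{equation}
By \eqref{ode}, it follows that $H_t^2-4=4\omega^2(1-2m\omega)+O(\omega^4)$.

The metric induced by $\bar g$ on $\Sigma_t$ is $g_0+O(|du_t|^2+|k|)=g_0+O(\omega^4)$. Moreover,
\[
 \omega(t+u_t)^{-2}=\omega^{-2}\left(1-\frac{2\omega'(t)}{\omega}\,u_t+O(\omega^2)\right).
\]
Since $u_t$ has mean zero, integration gives $|\Sigma_t|=4\pi\omega^{-2}(1+O(\omega^2))$. Therefore
\[
 m_H(\Sigma_t)=\frac{1+O(\omega^2)}{2\omega}\Big(1-(1-2m\omega)+O(\omega^2)\Big)=m+O(\omega).\qedhere
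\]
\end{proof}

\section{The Penrose inequality}\label{S5}

\begin{theorem}\label{penrose}
Let $\epsilon$ be as above and assume $R\geq-6$. Then $m_H(\Sigma_t)$ is non-decreasing and \eqref{penroseineq} holds. Equality holds in \eqref{penroseineq} if and only if $(M,g)$ is isometric to $(M,g_m)$.
\end{theorem}

\begin{proof}
We drop the index $t$ and put $a=|\Sigma|$. Write $\rho=\bar\rho+\phi$, where the constant $\bar\rho>0$ is the average of $\rho$ over $\Sigma$. By \eqref{lapse}, $Q(\rho,\phi)=0$ and $Q(\rho,\rho)=H'\bar\rho a$. Expanding $Q(\rho-\phi,\rho-\phi)$, we get
\begin{equation}\label{q1}
 \bar\rho^{\,2}Q(1,1)=H'\bar\rho a+Q(\phi,\phi).
\end{equation}
Let $K$ be the Gaussian curvature of $\Sigma$ and $\mathring A$ the trace-free part of $A$. The Gauss equation can be written as
\begin{equation}\label{gauss}
 q=\tfrac12\big(R+6+|\mathring A|^2\big)-K+\tfrac34(H^2-4).
\end{equation}
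By the Gauss--Bonnet theorem,
\begin{equation}\label{q2}
 Q(1,1)=4\pi-\tfrac34a(H^2-4)-\tfrac12\int_\Sigma\big(R+6+|\mathring A|^2\big)\,d\Sigma .
\end{equation}
Now differentiate $(16\pi)^{3/2}m_H=a^{1/2}\big(16\pi-a(H^2-4)\big)$, using $a'=H\bar\rho a$ and then \eqref{q1} and \eqref{q2}:
\begin{align*}
 (16\pi)^{3/2}\,m_H'&=2a^{1/2}H\Big[\bar\rho\big(4\pi-\tfrac34a(H^2-4)\big)-aH'\Big]\\
 &=a^{1/2}H\left[\bar\rho\int_\Sigma\big(R+6+|\mathring A|^2\big)\,d\Sigma+\frac{2}{\bar\rho}\,Q(\phi,\phi)\right].
\end{align*}
This is non-negative, by Theorem \ref{foliation} and Proposition \ref{stable}. So $m_H(\partial M)\leq m$ by Proposition \ref{limit}, and this is \eqref{penroseineq}.

For $g_m$ equality holds, because $r_0+r_0^3=2m$. Conversely, suppose that equality holds. Then $m_H(\Sigma_t)=m$ for all $t$. Since $H_t>0$ and $\mu(t)>0$ for $t>0$, the last formula shows that $R=-6$, $\mathring A=0$ and $\rho_t$ is constant on each of these leaves. By continuity, the same is true on $\Sigma_0$. Then $q$ is constant on $\Sigma_0$ by \eqref{lapse}, and so is $K$ by \eqref{gauss}. Thus $\Sigma_0$ is a round sphere.

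The unit normals of the leaves form a $C^1$ vector field on $M$. As the lapse is constant on each leaf, the flow of this field carries $\Sigma_0$ to $\Sigma_t$ in time $\sigma=\int_0^t\rho$. In the coordinates given by the flow,
\[
 g=d\sigma^2+\gamma_\sigma,\qquad \partial_\sigma\gamma_\sigma=2A=H\gamma_\sigma .
\]
Hence $g=d\sigma^2+V(\sigma)^2g_0$, with $H=2V_\sigma/V$. The equation $m_H(\Sigma_t)=m$ becomes
\[
 V_\sigma^2=1+V^2-\frac{2m}{V}.
\]
Since $V_\sigma(0)=0$, we have $V(0)=r_0$. Moreover $V_\sigma>0$ for $\sigma>0$, and $V\to+\infty$ because $|\Sigma_t|\to+\infty$. Separating variables shows that $V$ is the function $r$ of \eqref{model}. Therefore $(M,g)$ is isometric to $(M,g_m)$.
\end{proof}

Together with Proposition \ref{limit}, this proves part $ii)$ and completes the proof of the main theorem.

\medskip

\noindent\textbf{Boundaries with $H=2$.} Ambrozio \cite{A} also considers perturbations of $g_m$ on $M_2=\{r\geq2m\}=[t_2,T)\times S^2$ for which $\partial M_2$ has constant mean curvature $2$. The proof above applies on $[t_2,T)$ with three changes.

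First, in Proposition \ref{stable} the potential of the boundary is $-(2m)^{-2}+O(\epsilon)$, which is still negative.

Second, $H_m^2-4=4\omega^2(1-2m\omega)$ and $\omega'\leq-1$ on $[t_2,T]$, so $H_m(t)-2\geq c(t-t_2)\omega^2$. The bound $|H_t'-H_m'(t)|\leq C\epsilon$ and \eqref{Hclose} give
\[
 |H_t-H_m(t)|\leq C\epsilon\min\{t-t_2,\omega^4\}\leq C\epsilon(t-t_2)\omega^2 .
\]
Hence $H_t>2$ for $t>t_2$, and $\partial M_2$ is the only closed surface with $H=2$.

Third, in the equality case the condition $V_\sigma(0)=V(0)$ gives $V(0)=2m$.

Consequently, if $R\geq-6$ then $(|\partial M_2|/16\pi)^{1/2}\leq m$, with equality if and only if $(M_2,g)$ is isometric to $(M_2,g_m)$.

\end{document}
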